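\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tF}{\widetilde F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Fleck quotients and Bernoulli numbers modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 11A07, 11B68, 11R18, 11S80}

\begin{abstract}
Let $p$ be a prime and let $F_p(n,r)$ be the Fleck quotient. For $m\equiv n\pmod{p(p-1)}$, Z.-W. Sun expressed $(F_p(m,r)-F_p(n,r))/(m-n)$ modulo $p$ by Bernoulli numbers. We determine this quotient modulo every power of $p$, assuming only that $m\equiv n\pmod{p-1}$. As a consequence we obtain the sharp form of the Kummer-type congruences of Sun and Wan. We then treat the extended Fleck quotients for every prime power $p^a$ and every weight $l$, giving both a closed form for the leading term of their difference quotients and the complete $p$-adic expansion. For $l=0$, $p^a\ge5$ and $n\ge1$ we decide exactly when the difference quotient tends to zero as $m$ tends $p$-adically to $n$.
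\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. The congruence $\binom{2p-1}{p-1}\equiv1$ holds modulo $p^2$ if $p>2$ (Babbage, 1819) and modulo $p^3$ if $p>3$ (Wolstenholme, 1862). Glaisher expressed the next $p$-adic digit by the Bernoulli number $B_{p-3}$. All three results concern $C_p(2p,0)$, where
\[
C_p(n,r)=\sum_{k\equiv r\ (\mathrm{mod}\ p)}\binom nk(-1)^k\qquad(n\in\N=\{0,1,2,\ldots\},\ r\in\Z).
\]
By a theorem of Fleck from 1913 (cf. [D, p.~274]), the \emph{Fleck quotient}
\[
F_p(n,r)=(-p)^{-\lfloor(n-1)/(p-1)\rfloor}C_p(n,r)+[\![n=0]\!]\tag{1.1}
\]
is an integer. Here $[\![A]\!]$ is $1$ if the assertion $A$ is true and $0$ otherwise. We write $\ord_p$ for the $p$-adic order, $n^*$ for the least nonnegative residue of $-n$ modulo $p-1$, and $[x^k]f$ for the coefficient of $x^k$ in $f$. We put $\binom x{-1}=0$.

For $\alpha\in\Z$, the Bernoulli polynomials of order $\alpha$ are
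\[
B_k^{(\alpha)}(t)=k!\,[x^k]\Big(\frac x{e^x-1}\Big)^{\alpha}e^{tx},
\]
and $B_k=B_k^{(1)}(0)$. The classical identity
\[
\frac{e^x-1}x=\exp\bigg(\frac x2+\sum_{k\ge2}\frac{B_k}{k!\,k}x^k\bigg)\tag{1.2}
\]
shows that $B_k^{(\alpha)}(t)$ is a polynomial in $\alpha$ and $t$ over $\Z_p$ when $k<p-1$.

Sun and Wan [SW2, Theorems 1.2 and 1.3] proved that
\[
F_p(n,r)\equiv(-1)^n\frac{B^{(-n)}_{n^*}(-r)}{n^*!}\pmod p.\tag{1.3}
\]
They also showed that, for $w=p^b(p-1)$,
\[
\ord_p\big(\Delta_w^kF_p(n,r)\big)\ge k\ord_p(w)+\Big\lceil\frac{k-n^*}{p-1}\Big\rceil,\tag{1.4}
\]
where $\Delta_w^kf(n,r)=\sum_{i=0}^k\binom ki(-1)^{k-i}f(n+iw,r)$. The main theorem of Sun [S, Theorem 1.1] states that if $m\ne n$ and $m\equiv n\pmod{p(p-1)}$, then
\[
\frac{F_p(m,r)-F_p(n,r)}{m-n}\equiv(-1)^n\sum_{1<k\le n^*}\frac{B_k}{k!\,k}\cdot\frac{B^{(-n)}_{n^*-k}(-r)}{(n^*-k)!}\pmod p.\tag{1.5}
\]
Combining this with the Gross--Koblitz formula, he found $F_p(pn,r)$ modulo $p^{\ord_p(n)+2}$.

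In this paper we extend (1.5) to all moduli $p^b$ and to the extended Fleck quotients of Weisman and Wan. We know of no earlier determination of the difference quotient in either setting.

We begin with $F_p(n,r)$. Since $F_2(n,r)=(-1)^{n+r-1}$, let $p$ be odd for the moment. Let $\Gamma_p$ be Morita's gamma function, the continuous function on $\Z_p$ with $\Gamma_p(k)=(-1)^k\prod_{0<j<k,\,p\nmid j}j$ for $k\in\N$. Let $\omega$ be the Teichm\"uller character. Set
\[
g_k=\frac{\Gamma_p(k/(p-1))}{1-p}\quad(0\le k<p-1),\qquad
\beta_k=\lim_{b\to\infty}\frac{B_{kp^b}}{kp^b}\quad(1<k<p-1).
\]
These $p$-adic integers are easily given modulo $p^b$. Indeed $\Gamma_p(x)$ mod $p^b$ depends only on $x$ mod $p^b$, and Kummer's congruences [Wa, Corollary 5.14] yield
\[
\beta_k\equiv\frac{B_{kp^{b-1}}}{kp^{b-1}}\pmod{p^b}.\tag{1.6}
\]
For $s\in\Z_p$ define the polynomials
\[
\Lambda(x)=\sum_{1<k<p-1}g_k\beta_kx^k,\qquad
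E_s(x)=\begin{cases}\sum_{k=0}^{p-2}g_k\omega(s)^kx^k&\text{if }p\nmid s,\\ 1&\text{if }p\mid s.\end{cases}
\]
Thus $E_s$ depends only on $s$ mod $p$. As $g_k\equiv\Gamma_p(-k)=1/k!\pmod p$, we have
\[
E_s(x)\equiv\sum_{k=0}^{p-2}\frac{(sx)^k}{k!},\qquad
\Lambda(x)\equiv\Lambda_0(x):=\sum_{1<k<p-1}\frac{B_k}{k!\,k}x^k\pmod p.\tag{1.7}
\]

\begin{theorem}
Let $p$ be an odd prime and let $r\in\Z$. For $n\in\N$ put $G_n(x)=E_{n/2-r}(x)e^{n\Lambda(x)}$. Then
\[
F_p(n,r)=(-1)^n(1-p)\sum_{j=0}^\infty(-p)^j\,[x^{n^*+j(p-1)}]\,G_n(x).\tag{1.8}
\]
If $m\in\N$, $m\ne n$ and $m\equiv n\pmod{p-1}$, then for every integer $b\ge1$ we have
\[
\begin{aligned}
&\frac{F_p(m,r)-F_p(n,r)}{m-n}\\
&\quad\equiv(-1)^n(1-p)\sum_{j=0}^{2b-2}(-p)^j\,[x^{n^*+j(p-1)}]\,\frac{G_m(x)-G_n(x)}{m-n}\pmod{p^b}.
\end{aligned}\tag{1.9}
\]
In \textup{(1.9)} the coefficients of $\Lambda,E_0,\ldots,E_{p-1}$ are needed only modulo $p^b$. In particular, $\beta_k$ may be replaced by $B_{kp^{b-1}}/(kp^{b-1})$.
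\end{theorem}

\begin{remark}
Let $b=1$ and $p\mid m-n$. Then $(m^i-n^i)/(m-n)\equiv in^{i-1}\pmod p$ for $i\ge1$, so the right side of (1.9) is congruent to $(-1)^n[x^{n^*}]\Lambda_0(x)e^{(n/2-r)x+n\Lambda_0(x)}$. By (1.2) this is Sun's congruence (1.5).
\end{remark}

The following estimate controls the terms of (1.8).

\begin{lemma}
Let $i,j,\nu\in\N$ with $\nu<p-1$ and $2i\le\nu+j(p-1)$. Then $\ord_p(p^j/i!)\ge j/2$.
\end{lemma}

\begin{proof}
We have $2\ord_p(i!)\le2i/(p-1)<j+1$.
\end{proof}

\begin{corollary}
Let $p\ge5$, $k,n\in\N$ and $r\in\Z$, and let $w$ be a positive multiple of $p(p-1)$. Put $\nu=(n+2k)^*$ and $\delta=\lceil(2k-n^*)/(p-1)\rceil$. Then
\[
\frac{\Delta_w^kF_p(n,r)}{w^k(-p)^\delta}\equiv(-1)^n[x^\nu]\Big(\frac{\Lambda_0(x)}{x^2}\Big)^k\Big(\frac{e^x-1}x\Big)^ne^{-rx}\pmod p.\tag{1.10}
\]
The right side is prime to $p$ for at least $p-\nu\ge2$ residues $r$ modulo $p$.
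\end{corollary}

\begin{proof}
Since $w^{i-1}/i!\in p\Z_p$ for $i\ge2$, we have $e^{w\Lambda}-1=wx^2Q$ with $Q\in\Z_p[[x]]$ and $Q\equiv\Lambda_0/x^2\pmod p$. Also $2k-n^*=(p-1)\delta-\nu$. Hence, by (1.8), the left side of (1.10) equals
\[
(-1)^n(1-p)\sum_{j\ge0}(-p)^j[x^{\nu+j(p-1)}]\,E_{n/2-r}\,Q^k\sum_{i\ge0}\frac{n^i\Lambda^i}{i!}.
\]
As $x^{2i}$ divides $\Lambda^i$, Lemma 1.1 shows that the terms with $j\ge1$ vanish modulo $p$. The term $j=0$ gives (1.10), by (1.2) and (1.7). The right side of (1.10) is a polynomial in $r$ over $\Z_p$ of degree $\nu$ with leading coefficient $\pm24^{-k}/\nu!$. So it has at most $\nu$ zeros modulo $p$.
\end{proof}

\begin{remark}
Thus, for $p\ge5$ and $p\mid w$, the numerator $k-n^*$ in (1.4) can be replaced by $2k-n^*$, and this is optimal for every $n$ and $k$. The case $k=1$ of (1.10) also gives the true leading term when $n^*\in\{0,1\}$, where the sum in (1.5) is empty.
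\end{remark}

\begin{corollary}
Let $p\ge5$ and $b\ge1$, and let $n$ be a positive multiple of $2p^b$ with $p-1\nmid n$. Then
\[
\frac{F_p(n,0)}n\equiv\Gamma_p\Big(\frac{n^*}{p-1}\Big)\frac{B_{n^*p^{b-1}}}{n^*p^{b-1}}\pmod{p^b}.\tag{1.11}
\]
\end{corollary}

\begin{proof}
Here $G_n=\sum_in^i\Lambda^i/i!$ and $n^*\ge2$. In (1.8) the summand $i=0$ contributes nothing, and the summand $i=1$ contributes $(1-p)ng_{n^*}\beta_{n^*}$. The others contribute multiples of $n^2$ by Lemma 1.1. Now apply (1.6).
\end{proof}

\begin{remark}
The case $b=1$ is [S, (1.13)]. As noted in [S, Remark 1.1], a conjecture of Gessel and Lengyel [GL] predicts $\ord_p(F_p(n,0))=\ord_p(n)$ for these $n$, and it fails when $p\mid B_{n^*}$. By (1.11), the excess is exactly $\ord_p(\beta_{n^*})$ as soon as $\ord_p(n)>\ord_p(\beta_{n^*})$.
\end{remark}

Now let $p$ be any prime, and let $a\ge1$ and $l\ge0$ be integers. Throughout the paper we put
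\[
q=p^a,\qquad h=p^{a-1},\qquad\text{so that }\varphi(q)=(p-1)h.
\]
Define
\[
C_q^{(l)}(n,r)=\sum_{k\equiv r\ (\mathrm{mod}\ q)}\binom nk(-1)^k\binom{(k-r)/q}l .
\]
Weisman [We] (for $l=0$) and Wan [W] proved that the \emph{extended Fleck quotient}
\[
F_q^{(l)}(n,r)=(-p)^{-\lfloor(n-lq-h)/\varphi(q)\rfloor}C_q^{(l)}(n,r)\tag{1.12}
\]
is an integer. Generalizations of this divisibility are due to Sun [S06] and, for Lubin--Tate groups, to Matsuno [M]. The residue of $F_q^{(l)}(n,r)$ modulo $p$ is studied in [SW1], [SW2, Theorem 1.4] and [S, Theorem 5.1].

The term $[\![n=0]\!]$ in (1.1) has a counterpart here, which removes the contribution of the imprimitive $q$th roots of unity. Let $\tF_q^{(l)}(n,r)$ be obtained from (1.12) by replacing $C_q^{(l)}(n,r)$ with
\[
\widetilde C_q^{(l)}(n,r)=C_q^{(l)}(n,r)-\frac1p\sum_{k\equiv r\ (\mathrm{mod}\ h)}\binom nk(-1)^k\binom{(k-r)/q}l.\tag{1.13}
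\]
With this correction our results hold without any lower bound on $n$. The next lemma transfers them to $F_q^{(l)}$.

\begin{lemma}
We have $\tF_p^{(0)}(n,r)=F_p(n,r)$ for all $n\in\N$, and $\tF_p^{(l)}(n,r)=F_p^{(l)}(n,r)$ for $n>l$. If $a\ge2$, then
\[
\ord_p\big(F_q^{(l)}(n,r)-\tF_q^{(l)}(n,r)\big)\ge\lfloor n/h\rfloor-l-1.
\]
\end{lemma}

Let $\lambda$ be the largest integer with $p^\lambda\le\max\{l,1\}$. Thus $\lambda=0$ when $l<p$. A congruence modulo $p^{1-\lambda}$ means that the difference of its two sides lies in $p^{1-\lambda}\Z_p$.

\begin{theorem}
Let $m,n\in\N$ with $m\ne n$ and $m\equiv n\pmod{p(p-1)}$. Let $r\in\Z$ and $s,t\in\{0,\ldots,h-1\}$. Set
\[
M=\Big\lfloor\frac{m-l-1}{p-1}\Big\rfloor,\qquad N=\Big\lfloor\frac{n-l-1}{p-1}\Big\rfloor,\qquad d=(n-l)^*,
\]
\[
c=\frac{[\![d=p-2]\!]}p\bigg(\binom{h+s}t+(-1)^h\binom{h+s}{h+t}\bigg).
\]
Put $\cB_j=B_j^{(-n)}(-r)/j!$ for $j\ge0$ and $\cB_j=0$ for $j<0$. Then
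\[
\begin{aligned}
&(-1)^{n+t}\,\frac{\tF_q^{(l)}(hm+s,hr+t)-\tF_q^{(l)}(hn+s,hr+t)}{m-n}\\
&\quad\equiv\binom st\bigg(\binom Nl\sum_{1<k\le d}\frac{B_k}{k!\,k}\cB_{d-k}-\binom N{l-1}\frac{\cB_{d-1}}2+\frac{\binom Ml-\binom Nl}{m-n}\cB_d\bigg)\\
&\qquad+c\,\frac{m\binom{M-1}l-n\binom{N-1}l}{m-n}+\varepsilon\pmod{p^{1-\lambda}},
\end{aligned}\tag{1.14}
\]
and both sides lie in $p^{-\lambda}\Z_p$. Here $\varepsilon=0$ unless $4\mid q$, in which case
\[
\varepsilon=\sum_{i=1}^{1+[\![4\mid m-n]\!]}\bigg(\binom st\binom{M-i}l+c(n+i)\binom{M-i-1}l\bigg).
\]
\end{theorem}

\begin{remark}
(i) The case $a=1$, $l=0$ of (1.14) is (1.5). By Lemma 1.2, the tildes in (1.14) can be dropped if $\min\{m,n\}\ge l+2+\ord_p(m-n)$. For $a=1$ it suffices that $m,n>l$.

(ii) The denominator $p^\lambda$ does occur. For $l\ge p$, take $a=1$, $d=0$, $M=l$ and $N=l-p^\lambda$. Then both sides of (1.14) have order $-\lambda$.

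(iii) For $a=2$, the constant $c$ corresponds to the exceptional case of the Lucas-type congruence in [SW1, Theorem 1.2].
\end{remark}

To give all the further digits we use Diamond's $p$-adic digamma function [Di]. It is the Bernoulli series
\[
\psi_p(x)=\log_px-\sum_{k\ge1}\frac{B_k}{k(-x)^k}\qquad(x\in\Q_p\setminus\Z_p),
\]
where $\log_p$ is the $p$-adic logarithm with $\log_pp=0$. Put
\[
\gamma_p=-\frac1{p-1}\sum_{j=1}^{p-1}\psi_p\Big(\frac jp\Big),\qquad H_i=\sum_{0<k\le i}\frac1k.
\]
Let $S$ act on functions of $r\in\Z$ by $Sf(r)=f(r-1)$, and define the operators
\[
D=\frac1q\sum_{i=0}^l\sum_{j=1}^{q-1}\binom{-j/q}i\Big(\psi_p\Big(i+\frac jq\Big)+\gamma_p-H_i\Big)S^j(S^q-1)^i,
\]
\[
J=S\sum_{i=0}^l\binom{-1/q}i(S^q-1)^i.
\]
They depend only on $q$ and $l$.

\begin{theorem}
Let $m>n\ge0$ and $r$ be integers with $m\equiv n\pmod{\varphi(q)}$. If $q=2$, assume that $4\mid m-n$. Then
\[
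\tF_q^{(l)}(m,r)=J^{(m-n)/2}\sum_{k=0}^\infty\frac{(m-n)^k}{k!}D^k\tF_q^{(l)}(n,r),\tag{1.15}
\]
and $l!\,(hD)^k\tF_q^{(l)}(n,r)\in\Z_p$ for all $k\in\N$. If $2q\mid m-n$, then the factor $J^{(m-n)/2}$ can be omitted. In that case, with $w=(m-n)/h$, we have for every $b\ge1$
\[
\frac{\tF_q^{(l)}(m,r)-\tF_q^{(l)}(n,r)}w\equiv\sum_{0<k<2b+2\ord_p(l!)}\frac{w^{k-1}}{k!}(hD)^k\tF_q^{(l)}(n,r)\pmod{p^b}.\tag{1.16}
\]
\end{theorem}

For $q>2$ one may take $n<\varphi(q)$ in (1.15), and then (1.13) has at most $p$ terms. So (1.15) is an explicit formula for every $\tF_q^{(l)}(m,r)$.

Our last theorem gives the exact size of the differences when $l=0$. Write $\tF_q=\tF_q^{(0)}$, and put $\kappa_2=3/2$, $\kappa_3=2/3$ and $\kappa_p=2/(p-1)$ for $p\ge5$.

\begin{theorem}
Let $q\ge5$ and $l=0$.

\textup{(i)} Let $k,n\in\N$, and let $w>0$ be a common multiple of $2q$ and $\varphi(q)$. Then
\[
\min_{r\in\Z}\ord_p\big(\Delta_w^k\tF_q(n,r)\big)=k\ord_p\Big(\frac wh\Big)+\Big\lfloor\frac{n-h}{\varphi(q)}+k\kappa_p\Big\rfloor-\Big\lfloor\frac{n-h}{\varphi(q)}\Big\rfloor.\tag{1.17}
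\]

\textup{(ii)} Let $n\ge1$ and $r$ be integers. If
\[
4r-2n\equiv(n+1)q\pmod{2q},\tag{1.18}
\]
then $\tF_q(m,r)=0$ for all $m\in\N$ with $m\equiv n\pmod{2q}$. Otherwise $D\tF_q(n,r)\ne0$, and there is $b\ge1$ such that
\[
\ord_p\big(\tF_q(m,r)-\tF_q(n,r)\big)=\ord_p(m-n)+\ord_p\big(D\tF_q(n,r)\big)
\]
for all $m>n$ with $m\equiv n\pmod{\varphi(p^b)}$.
\end{theorem}

\begin{remark}
For odd $p$, condition (1.18) says that $n$ is odd and $2r\equiv n\pmod q$. For $q=p$ and $n^*\ge2$, [S, Corollary 1.1] gives $\ord_p(F_p(m,r)-F_p(n,r))=\ord_p(m-n)$ for at least $p-n^*+2$ residues $r$. Part (ii) covers every $n\ge1$ and every $r$. We have not obtained an analogue of Theorem 1.4 for $l>0$.
\end{remark}

Our starting point is the root-of-unity method of [SW2] and [S], where the unit $(1-\zeta_p)^{p-1}/(-p)$ is handled through congruences. We work instead with its exact $p$-adic logarithm. A relation between Fleck's theorem and Leopoldt's formula is already mentioned in [S]. Section 2 contains the facts we need about roots of unity, and Theorem 1.1 is proved in Section 3. In Section 4 we write $\tF_q^{(l)}$ as a coefficient in a finite $\Z_p$-algebra and prove Lemma 1.2 and Theorem 1.2. Theorems 1.3 and 1.4 are proved in Section 5.

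\section{Exact formulas for roots of unity}

Let $\zeta$ be a primitive $q$th root of unity over $\Q_p$. Put $K=\Q_p(\zeta)$, and let $\Tr$ be the trace from $K$ to $\Q_p$. Recall that $\ord_p(1-\zeta)=1/\varphi(q)$. Recall also that if $\ord_p(u-1)>1/(p-1)$, then $u=\exp(\log_pu)$ and $\ord_p(\log_pu)=\ord_p(u-1)$.

We shall use the polynomial
\[
A(T)=\frac{(1+T)^h-1-T^h}p\in\Z[T].
\]
It is zero if $a=1$. If $a\ge2$, the lowest term of $A$ modulo $p$ has degree $h/p$, because $\ord_p\binom hi=\ord_p(h/i)$ for $0<i<h$. For the same reason $A\equiv T^{h/2}\pmod2$ when $4\mid q$.

Part (i) of the next theorem is a direct combination of the formulas of Gross--Koblitz and Leopoldt.

\begin{theorem}
\textup{(i)} Let $q=p$ be odd, and let $\pi\in K$ satisfy $\pi^{p-1}=-p$ and $\pi\equiv\zeta-1\pmod{(\zeta-1)^2}$. Then
\[
\zeta^s=E_s(\pi)\quad(s\in\Z_p),\qquad\zeta-1=\pi\,\zeta^{1/2}e^{\Lambda(\pi)}.\tag{2.1}
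\]

\textup{(ii)} For every $q>2$ we have
\[
(1-\zeta)^{\varphi(q)}=-p\,\zeta^{\varphi(q)/2}\exp\big(\varphi(q)\log_p(1-\zeta)\big).\tag{2.2}
\]
If $q\ge5$, then $\ord_p(\varphi(q)\log_p(1-\zeta))=\kappa_p$.
\end{theorem}

\begin{proof}
(i) For a character $\chi$ modulo $p$, put $\tau(\chi)=\sum_{j=1}^{p-1}\chi(j)\zeta^j$. The Gross--Koblitz formula [GK] states that
\[
\tau(\omega^{-k})=-\pi^k\Gamma_p\Big(\frac k{p-1}\Big)=(p-1)g_k\pi^k\qquad(0\le k<p-1).
\]
For $p\nmid s$, orthogonality gives $\sum_k\tau(\omega^{-k})\omega(s)^k=(p-1)\zeta^s$. This proves the first identity, which is trivial for $p\mid s$.

For even $\chi\ne1$, Leopoldt's formula [Wa, Theorem 5.18] reads
\[
L_p(1,\chi)=-\frac{\tau(\chi)}p\sum_{j=1}^{p-1}\chi(j)^{-1}\log_p(1-\zeta^j),
\]
and $\tau(\chi)\tau(\chi^{-1})=p$. Let $k$ be even with $1<k<p-1$. By [Wa, Theorem 5.11], $L_p(1-i,\omega^k)=-(1-p^{i-1})B_i/i$ for positive $i\equiv k\pmod{p-1}$. Taking $i=kp^b$ with $b\to\infty$ gives $L_p(1,\omega^k)=-\beta_k$. Therefore
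\[
\sum_{j=1}^{p-1}\omega(j)^{-k}\log_p(1-\zeta^j)=(p-1)g_k\beta_k\pi^k.
\]
For $k=0$ the sum on the left is $\log_pp=0$. For odd $k$ it vanishes because $\log_p(1-\zeta^{-j})=\log_p(1-\zeta^j)$; note that $\beta_k=0$ for odd $k>1$. Summing over $k=0,\ldots,p-2$, we get $\log_p(1-\zeta)=\Lambda(\pi)$.

The unit $v=(\zeta^{1/2}-\zeta^{-1/2})/\pi$ is congruent to $1$ modulo $\pi$. It is fixed by the automorphism $\zeta\mapsto\zeta^{-1}$, which sends $\pi$ to $-\pi$. Hence $v\equiv1\pmod{\pi^2}$, and so $v=\exp(\log_pv)=e^{\Lambda(\pi)}$.

(ii) Put $u_q=\zeta^{-\varphi(q)/2}(1-\zeta)^{\varphi(q)}/(-p)$, so that $\log_pu_q=\varphi(q)\log_p(1-\zeta)$. Since $\kappa_p>1/(p-1)$, it suffices to show that $u_3=u_4=1$ and that $\ord_p(u_q-1)=\kappa_p$ for $q\ge5$.

Let $p$ be odd. By (i), $u_p=e^{(p-1)\Lambda(\pi)}$. If $p=3$ then $\Lambda=0$, and if $p\ge5$ then $g_2\beta_2\equiv1/24\pmod p$. This settles the case $a=1$. For $a\ge2$ we have $u_q=u_pv^{p-1}$, where $u_p$ is formed with $\zeta^h$ and
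\[
v=\frac{(\zeta-1)^h}{\zeta^h-1}=1-\frac{pA(\zeta-1)}{\zeta^h-1}.
\]
Here
\[
\ord_p(v-1)=1+\frac1{p(p-1)}-\frac1{p-1}=1-\frac1p.
\]
This equals $\kappa_3$ if $p=3$ and exceeds $\kappa_p$ if $p\ge5$, as required.

Let $p=2$ and $y=\zeta+\zeta^{-1}-2$, so that $u_q=y^{\varphi(q)/2}/(-2)$. Then $u_4=1$ and $u_8=-3+2\sqrt2$, whence $\ord_2(u_8-1)=3/2$. For $q\ge16$, the identity $\zeta^2+\zeta^{-2}-2=y(y+4)$ gives $u_{q/2}=u_q(1+4/y)^{\varphi(q)/4}$. As $\ord_2(4/y)=2-2/\varphi(q)>3/2$, the claim follows by induction.
\end{proof}

\section{Proof of Theorem 1.1}

Let $q=p$ be odd. We have $pC_p(n,r)=[\![n=0]\!]+\Tr(\zeta^{-r}(1-\zeta)^n)$ and $\lfloor(n-1)/(p-1)\rfloor+1=(n+n^*)/(p-1)$. Hence (1.1) and (2.1) give
\[
F_p(n,r)=-\Tr\frac{\zeta^{-r}(1-\zeta)^n}{\pi^{n+n^*}}=(-1)^{n-1}\Tr\big(\pi^{-n^*}E_{n/2-r}(\pi)e^{n\Lambda(\pi)}\big).
\]
At $x=\pi$, every monomial of $\Lambda(x)^i/i!$ has order at least $i/(p-1)$. So we may expand in powers of $\pi$ and take the trace term by term. For $k\in\Z$, the trace of $\pi^k$ is $(p-1)(-p)^{k/(p-1)}$ if $p-1\mid k$, and $0$ otherwise. This proves (1.8).

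Now let $m\equiv n\pmod{p-1}$ and $m\ne n$. Then $m^*=n^*$, $(-1)^m=(-1)^n$ and
\[
\frac{G_m-G_n}{m-n}=\sum_{i\ge0}P_i\frac{\Lambda^i}{i!},\qquad P_i=\frac{m^iE_{m/2-r}-n^iE_{n/2-r}}{m-n}.
\]
Each $P_i$ is a $\Z_p$-linear combination of $E_0,\ldots,E_{p-1}$. This is clear if $p\nmid m-n$, and otherwise it follows from $E_{m/2-r}=E_{n/2-r}$.

The $i$th summand contributes to the coefficient of $x^{n^*+j(p-1)}$ only if $2i\le n^*+j(p-1)$. By Lemma 1.1,
\[
(-p)^j[x^{n^*+j(p-1)}]\frac{G_m-G_n}{m-n}
\]
is therefore $p^{\lceil j/2\rceil}$ times a polynomial over $\Z_p$ in the coefficients of $\Lambda,E_0,\ldots,E_{p-1}$. In particular it vanishes modulo $p^b$ for $j\ge2b-1$. Thus (1.9) and the last assertion of the theorem follow from (1.8). \qed

\section{Proofs of Lemma 1.2 and Theorem 1.2}

\begin{proof}[Proof of Lemma 1.2]
For $a=1$, the sum in (1.13) is an $n$th difference of a polynomial of degree $l$. It vanishes for $n>l$, and it equals $1$ for $n=l=0$. This gives the first two assertions.

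Let $a\ge2$ and $Y=(1+X)^{1/p}-1$. Then $\binom{x/p}l=\sum_{j=0}^l\binom xj[X^l]Y^j$, so
\[
C_q^{(l)}(n,r)-\widetilde C_q^{(l)}(n,r)=\frac1p\sum_{j=0}^lC_h^{(j)}(n,r)\,[X^l]Y^j.
\]
Since $\ord_p\binom{1/p}i=-i-\ord_p(i!)\ge1-2i$ for $i\ge1$, we have $\ord_p([X^l]Y^j)\ge j-2l$. Put $y=n-(l+1)h$. The integrality of (1.12) for the modulus $h$ gives
\[
\ord_p\big(C_h^{(j)}(n,r)\big)\ge\Big\lfloor\frac{n-jh-h/p}{\varphi(h)}\Big\rfloor\ge\Big\lfloor\frac y{\varphi(h)}\Big\rfloor+1+l-j.
\]
As $1/\varphi(h)=1/\varphi(q)+1/h$, the order of $C_q^{(l)}-\widetilde C_q^{(l)}$ is at least
\[
\Big\lfloor\frac y{\varphi(q)}\Big\rfloor+\Big\lfloor\frac yh\Big\rfloor-l=\Big\lfloor\frac{n-lq-h}{\varphi(q)}\Big\rfloor+\Big\lfloor\frac nh\Big\rfloor-l-1.\qedhere
\]
\end{proof}

Let $\Phi$ be the $q$th cyclotomic polynomial, and let $\mathcal A=\Q_p[z]/(\Phi(z)^{l+1})$. The series $\Phi(\zeta(1+X)^{1/q})$ has a simple zero at $X=0$. By comparing dimensions, we see that $z\mapsto\zeta(1+X)^{1/q}$ identifies $\mathcal A$ with $K[X]/(X^{l+1})$, where $X=z^q-1$. Define
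\[
\sigma(f)=\frac1q\Tr\big([X^l]f\big)\qquad(f\in\mathcal A).
\]
For $k\in\Z$ we have $\sigma(z^k)=\big([\![q\mid k]\!]-[\![h\mid k]\!]/p\big)\binom{k/q}l$. Hence
\[
\widetilde C_q^{(l)}(n,r)=\sigma\big(z^{-r}(1-z)^n\big).\tag{4.1}
\]

In $\mathcal A$ put
\[
T=z-1,\qquad Z=z^h-1=T^h+pA(T),\qquad\xi=\Phi(z)/p.
\]
The ring $R=\Z_p[T,\xi]$ has the $\Z_p$-basis $T^i\xi^j$ with $0\le i<\varphi(q)$ and $0\le j\le l$. For $f\in\mathcal A$, let $\rho(f)$ be the coefficient of $T^{\varphi(q)-1}\xi^l$ with respect to this basis. Since $\Phi(z)\equiv T^{\varphi(q)}\pmod p$, we have
\[
\bar R:=R/pR=\mathbb F_p[T,\xi]/(T^{\varphi(q)},\xi^{l+1}).
\]
Thus $R$ is a local ring, and $Z=T^h$ in $\bar R$. Set
\[
U=\sum_{i=1}^{p-1}\frac1p\binom piZ^{i-1},\qquad W=U-\xi,\qquad\eta=\frac{Z^{p-2}A(T)}W,\qquad V=1+\eta.
\]
Then $z,U,W,V$ are units of $R$. From $\Phi(z)=Z^{p-1}+pU$ and $z^q-1=Z\Phi(z)$ we obtain
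\[
Z^{p-1}=-pW,\qquad T^h=VZ,\qquad z^q=1+pZ\xi.\tag{4.2}
\]
It follows that $A(T)^p\in pR+T^hR\subseteq ZR$, and so
\[
\eta^p\in Z^{(p-1)^2}R=p^{p-1}R,\qquad\eta^2\in pR,\qquad Z\eta\in pR.\tag{4.3}
\]
For $p>2$ the second relation holds because $2(p-2)\ge p-1$.

\begin{lemma}
Let $n\in\N$, $0\le s<h$ and $r\in\Z$, and let $N$ and $d$ be as in Theorem 1.2. For $f\in\mathcal A$ we have
\[
(-p)^{l-N}\sigma\big(z^{-r}(1-z)^{hn+s}f\big)=(-1)^{hn+s+l}\rho\big(T^sZ^{p-2-d}V^nW^Nz^{q-1-r}f\big).\tag{4.4}
\]
This number lies in $\Z_p$ if $f\in R$, and it equals $\tF_q^{(l)}(hn+s,r)$ if $f=1$.
\end{lemma}

\begin{proof}
At each zero of $\Phi$, the function $X=z^q-1$ is a local parameter with $dX=qz^{q-1}dz$. So $\sigma(f)$ is the sum of the residues of $fz^{q-1}(Z\Phi)^{-l-1}dz$ at these zeros.

On the other hand, the sum of the residues of $p^lf\Phi^{-l-1}dz$ at these zeros is $\rho(f)$. Indeed, for a basis element $f=T^i\xi^j$ this sum is the coefficient of $T^{-1}$ in the expansion of $p^{l-j}T^i\Phi^{j-l-1}$ at infinity. That coefficient is $1$ for $(i,j)=(\varphi(q)-1,l)$ and $0$ otherwise.

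Hence $\sigma(f)=p^{-l}\rho(fz^{q-1}Z^{-l-1})$. Since $n-l-1=(p-1)N+p-2-d$, (4.2) gives
\[
T^{hn+s}Z^{-l-1}=(-p)^NT^sZ^{p-2-d}V^nW^N,
\]
and (4.4) follows. The last assertion follows from (4.1) and $\lfloor(hn+s-lq-h)/\varphi(q)\rfloor=N-l$.
\end{proof}

In $\bar R$ we have $Z^{p-1}=0$. So a power series whose coefficients are $p$-integral up to degree $p-2$ can be evaluated, by truncation, at any element of $Z\bar R$, and identities between such series are preserved. Put $x=\log(1+Z)\in\bar R$. Since $\frac1p\binom pi\equiv(-1)^{i-1}/i\pmod p$, we have in $\bar R$
\[
1+Z=e^x,\qquad U=\frac x{e^x-1},\qquad ZU=x.\tag{4.5}
\]

\begin{lemma}
Let $w$ be a nonzero multiple of $p$. Then $(U^w-1)/w$ and $(V^w-1)/w$ lie in $R$, and in $\bar R$ we have
\[
\frac{V^w-1}w=\eta+[\![4\mid q]\!]\Big(\frac VW+[\![4\mid w]\!]\frac{V^2}{W^2}\Big).\tag{4.6}
\]
If $p=2$ then $U=1$. If $p$ is odd, then in $\bar R$
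\[
\frac{U^w-1}w=-\Lambda_0(x)-\frac{Z\xi}2.\tag{4.7}
\]
\end{lemma}

\begin{proof}
Let $p$ be odd, and let $y\in R$ satisfy $y^p\in p^2R$. For $i\ge p$ we have $y^i/i\in pR$, since $2\lfloor i/p\rfloor>\ord_p(i)$. Therefore
\[
\frac{(1+y)^w-1}w=\sum_{i\ge1}\binom{w-1}{i-1}\frac{y^i}i\equiv\sum_{i=1}^{p-1}(-1)^{i-1}\frac{y^i}i\pmod{pR}.\tag{4.8}
\]
By (4.3) we may take $y=\eta$, which gives (4.6).

Next define $y$ by $1+y=U(1+Z)^{(p+1)/2}$. As a polynomial in $Z$, $y$ has constant term $0$ and linear coefficient $p$. Hence $y\in Z^2R$ and $y^p\in p^2R$. By (4.5) and (1.2), $1+y=e^{-\Lambda_0(x)}$ in $\bar R$. So the right side of (4.8) is $-\Lambda_0(x)$ in $\bar R$. Moreover, by (4.2),
\[
(1+Z)^{-w(p+1)/2}=(1+pZ\xi)^{-w(p+1)/(2p)}\equiv1-\frac w2Z\xi\pmod{pwR}.
\]
Multiplying this by $(1+y)^w$ gives (4.7).

Now let $p=2$. If $q=2$, then $\eta=0$ and $V=1$. If $4\mid q$, then $A(T)^2\equiv T^h=-2VW\pmod{4R}$. Thus $V^2=1+2y$ with
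\[
y=\eta+\frac{\eta^2}2\equiv\eta+\frac VW\pmod{2R}.
\]
Finally,
\[
\frac{V^w-1}w=\sum_{i\ge1}\binom{w/2-1}{i-1}\frac{2^{i-1}}iy^i\equiv y+[\![4\mid w]\!]y^2\pmod{2R}.
\]
This is (4.6), because $\eta^2\in2R$.
\end{proof}

From now until the end of this section we use the notation of Theorem 1.2, and we put
\[
\mu(f)=(-1)^{s+t+l}\rho\big(T^sZ^{p-2-d}z^{q-1-hr-t}f\big).
\]
This linear form maps $R$ into $\Z_p$, and so it induces a map $\bar R\to\mathbb F_p$.

\begin{lemma}
The number $c$ is an integer. For $j,k\in\N$ and $i\in\Z$ we have, in $\mathbb F_p$,
\[
\mu\big((-\xi)^jU^{N-j}x^k\big)=[\![j=l]\!]\binom st\cB_{d-k},\tag{4.9}
\]
\[
\mu\big(\eta(-\xi)^j\big)=[\![j\le l]\!](-1)^{l-j}c,\qquad\mu(\eta W^i)=c\binom{i-1}l.\tag{4.10}
\]
\end{lemma}

\begin{proof}
Every $P\in\mathbb F_p[z]$ is uniquely of the form $\sum_{i=0}^{h-1}T^iP_i(Z)$ with $Z=T^h$. Write $P^\flat=P_{h-1}$. For $0\le k_0<h$ we have
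\[
(z^{hk_1+k_0})^\flat=[\![k_0=h-1]\!](1+Z)^{k_1}.
\]
Consequently $(T^sz^{h-1-t})^\flat=(-1)^{s+t}\binom st$. Likewise, the constant term of $(A(T)T^sz^{h-1-t})^\flat$ is the sum of the coefficients of the powers $z^k$ with $k\equiv t\pmod h$ in
\[
A(T)T^s=\frac{(z^h-1)(z-1)^s-(z-1)^{h+s}}p.
\]
The first product contributes nothing to this sum. So the sum is the integer
\[
\frac{(-1)^{s+t+h+1}}p\bigg(\binom{h+s}t+(-1)^h\binom{h+s}{h+t}\bigg).
\]
In particular $c\in\Z$. Note that $(-1)^{h+1}=1$ in $\mathbb F_p$.

In $\bar R$ we have $z^{q-1-hr-t}=z^{h-1-t}(1+Z)^{-r-1}$. For $f\in\mathbb F_p[Z,\xi]$ we also have $\rho(Pf)=[Z^{p-2}\xi^l]P^\flat f$ and $\eta f=Z^{p-2}A(T)f(0,\xi)/(1-\xi)$. Hence
\[
\mu(f)=(-1)^l\binom st[Z^d\xi^l](1+Z)^{-r-1}f,\qquad
\mu(\eta f)=(-1)^lc\,[\xi^l]\frac{f(0,\xi)}{1-\xi}.
\]
The second formula gives (4.10). For (4.9), substitute $Z=e^x-1$ in a formal residue. This yields
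\[
[Z^d](1+Z)^{-r-1}U^{N-l}x^k=[x^{d-k}]\Big(\frac x{e^x-1}\Big)^{N-l+d+1}e^{-rx}.
\]
Since $n=l+1+(p-1)N+p-2-d$, we have $N-l+d+1\equiv-n\pmod p$. As $d<p-1$, the last coefficient is congruent to $\cB_{d-k}$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Put $w=M-N$, so that $m-n=(p-1)w$ and $p\mid w$. For $0\le j\le l$, Vandermonde's identity gives
\[
\delta_j:=\frac{\binom Mj-\binom Nj}{m-n}=\sum_{i=1}^j\frac1{(p-1)i}\binom{w-1}{i-1}\binom N{j-i}\in p^{-\lambda}\Z_p.
\]
Expand $W^M=(U-\xi)^M$ and $W^N$ by the binomial theorem. By Lemma 4.2,
\[
\Omega:=\frac{W^M-W^N}{m-n}=\sum_{j=0}^l\delta_j(-\xi)^jU^{M-j}+W^N\frac{U^w-1}{(p-1)w}\in p^{-\lambda}R.
\]
By Lemma 4.1, the difference quotient in (1.14) equals $(-1)^{hn+t}\mu(\Theta)$, where
\[
\Theta=\frac{V^mW^M-V^nW^N}{m-n}=V^n\Omega+V^nW^M\frac{V^{m-n}-1}{m-n}\in p^{-\lambda}R.
\]
Since $(-1)^{hn}\equiv(-1)^n\pmod p$, it remains to compute $\mu(\Theta)$ modulo $p^{1-\lambda}$.

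All congruences below are modulo $p^{1-\lambda}R$ or $p^{1-\lambda}\Z_p$, and $x$ also denotes a lift of $x$ to $R$. We have $V^n-1-n\eta\in pR$ by (4.3). So (4.6) gives
\[
\Theta\equiv\Omega+n\eta\Omega+\eta W^M+[\![4\mid q]\!]\sum_{i=1}^{1+[\![4\mid m-n]\!]}\big(1+(n+i)\eta\big)W^{M-i}.\tag{4.11}
\]

Since $U^w-1\in pR$, it follows from (4.5) and (4.7) that
\[
\Omega\equiv\sum_{j=0}^l(-\xi)^jU^{N-j}\bigg(\delta_j+\binom Nj\Lambda_0(x)-\binom N{j-1}\frac x2\bigg).
\]
For $p=2$ the two terms containing $x$ are absent, and then $d=0$. By (4.9), $\mu(\Omega)$ is congruent to the second line of (1.14).

Next, $Z\eta\in pR$ implies $\eta\Omega\equiv\sum_j\delta_j\eta(-\xi)^j$. By (4.10) and the identity $\sum_{j\le l}(-1)^{l-j}\binom Nj=\binom{N-1}l$, we get
\[
\mu(n\eta\Omega+\eta W^M)\equiv cn\frac{\binom{M-1}l-\binom{N-1}l}{m-n}+c\binom{M-1}l
=c\,\frac{m\binom{M-1}l-n\binom{N-1}l}{m-n}.
\]

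Finally, let $4\mid q$. Then $U=1$ and $d=0$, so (4.9) gives $\mu(W^i)\equiv\binom st\binom il$ for all $i\in\Z$. Together with (4.10), this shows that the last sum in (4.11) contributes $\varepsilon$.
\end{proof}

\section{Proofs of Theorems 1.3 and 1.4}

We use two facts from Diamond [Di]. The first is $\psi_p(x+1)=\psi_p(x)+1/x$. The second is the $p$-adic analogue of Gauss's digamma theorem:
\[
\psi_p\Big(\frac jq\Big)+\gamma_p=\sum_{k=1}^{q-1}\zeta^{-jk}\log_p(1-\zeta^k)\qquad(0<j<q).\tag{5.1}
\]
In [Di] the constant $\gamma_p$ is the $p$-adic Euler constant. Summing (5.1) over $j$ with $q=p$ shows that it has the value given in Section 1.

A unit of $K[[X]]$ or of $\mathcal A$ is uniquely of the form $\alpha(1+y)$ with $\alpha\in K^*$ and $y$ divisible by $X$. Put
\[
\Log\big(\alpha(1+y)\big)=\log_p\alpha+\log(1+y).
\]
This is a homomorphism. When $\ord_p(\alpha-1)>0$, it is given by the usual logarithmic series. In particular $\Log(1+pR)\subseteq pR$.

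The next lemma is a $p$-adic form of the classical expansion of $\sum_{k\ge0}u^k/(k+\alpha)$ about $u=1$.

\begin{lemma}
With $z=\zeta(1+X)^{1/q}$, we have in $K[[X]]$
\[
\Log(1-z)=\frac1q\sum_{j=1}^{q-1}z^jf_j,\qquad
f_j=\sum_{i\ge0}\binom{-j/q}i\Big(\psi_p\Big(i+\frac jq\Big)+\gamma_p-H_i\Big)X^i.
\]
\end{lemma}

\begin{proof}
For $j=0$ the right side of (5.1) is $\log_pq=0$. So Fourier inversion of (5.1) shows that the two sides have the same constant term. It remains to compare their images under $\theta=(1+X)\,d/dX$.

Put $\alpha=j/q$. Since $(i+1)\binom{-\alpha}{i+1}=-(i+\alpha)\binom{-\alpha}i$, we have
\[
[X^i](\theta f_j+\alpha f_j)=(i+1)\binom{-\alpha}{i+1}\Big(\frac1{i+\alpha}-\frac1{i+1}\Big)=-\binom{1-\alpha}{i+1}.
\]
As $\theta z^j=\alpha z^j$, it follows that
\[
\theta(z^jf_j)=z^j\,\frac{1-(1+X)^{1-\alpha}}X=\frac{z^j-\zeta^j(1+X)}X.
\]
The last expression is zero for $j=q$, and $\sum_{j=1}^q\zeta^j=0$. Therefore
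\[
\sum_{j=1}^{q-1}\theta(z^jf_j)=\frac1X\sum_{j=1}^qz^j=\frac z{z-1}=q\,\theta\Log(1-z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
By (4.1), for any $P\in\Q_p[z]$ we have
\[
P(S)\tF_q^{(l)}(n,r)=(-p)^{-\lfloor(n-lq-h)/\varphi(q)\rfloor}\sigma\big(z^{-r}(1-z)^nP(z)\big).\tag{5.2}
\]
If $P(S)=J$, then $P(z)=z(1+X)^{-1/q}=\zeta$ in $\mathcal A$. If $P(S)=D$, then $P(z)=\Log(1-z)$ by Lemma 5.1.

By (2.2),
\[
(1-z)^{m-n}=(-p)^{(m-n)/\varphi(q)}\zeta^{(m-n)/2}\exp\big((m-n)\Log(1-z)\big).
\]
The exponential series converges because $\Log(1-z)-\log_p(1-\zeta)$ is nilpotent. The identity also holds for $q=2$, since then $1-\zeta=2$, $\log_22=0$ and $4\mid m-n$. Inserting it into (4.1) and using (5.2), we obtain (1.15). If $2q\mid m-n$, then $\zeta^{(m-n)/2}=1$, so the factor $J^{(m-n)/2}$ can be omitted.

By (4.2), $T^{\varphi(q)}=-pV^{p-1}W$. Hence
\[
(p-1)h\Log(1-z)=(p-1)\Log V+\Log U+\log(1-\xi/U).
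\]
Since $U^p,V^p\in1+pR$, both $\Log U$ and $\Log V$ lie in $R$. For $i\in\N$, the coefficient of $y^j$ in $(\log(1-y))^i$ lies in $\frac1{j!}\Z$. As $\xi^{l+1}=0$, this gives $l!\,(\log(1-\xi/U))^i\in R$. Thus $l!\,(h\Log(1-z))^k\in R$ for all $k$. By (5.2) and Lemma 4.1, $l!\,(hD)^k\tF_q^{(l)}(n,r)\in\Z_p$.

Finally, let $2q\mid m-n$. Then $2p\mid w$, so $\ord_p(w^{k-1}/k!)\ge(k-1)/2$ for $k\ge1$. Each term omitted in (1.16) therefore has order at least $b-1/2$, and hence at least $b$.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Here $l=0$, so $\mathcal A=K$, $z=\zeta$ and $\sigma=\Tr/q$.

(i) The different of $K$ is generated by $\Phi'(\zeta)=q\zeta^{-1}/(\zeta^h-1)$, which has order $a-h/\varphi(q)$. The powers of $\zeta$ span the ring of integers of $K$. So for $\alpha\in K^*$ we have
\[
\min_r\ord_p\big(\sigma(\zeta^{-r}\alpha)\big)=\Big\lfloor\ord_p(\alpha)-\frac h{\varphi(q)}\Big\rfloor.
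\]
By (2.2) and (4.1), $\Delta_w^k\tF_q(n,r)=(-p)^{-\lfloor(n-h)/\varphi(q)\rfloor}\sigma(\zeta^{-r}\alpha)$ with
\[
\alpha=(1-\zeta)^n\big(\exp(w\log_p(1-\zeta))-1\big)^k.
\]
By Theorem 2.1(ii), $\ord_p(\alpha)=n/\varphi(q)+k(\ord_p(w/h)+\kappa_p)$. This proves (1.17).

(ii) Put $k=2r-n$ and
\[
\alpha=\zeta^{-r}(1-\zeta)^n+\zeta^r(1-\zeta^{-1})^n=\zeta^{-r}(1-\zeta)^n\big(1+(-1)^n\zeta^k\big).
\]
Condition (1.18) is equivalent to $\alpha=0$. It depends only on $n$ modulo $2q$, and $\sigma(\alpha)=2\widetilde C_q^{(0)}(n,r)$. This proves the first assertion. From now on let $\alpha\ne0$.

We claim that $\alpha\notin\Q$. Suppose otherwise, and embed $\Q(\zeta)$ in $\mathbb C$. Then
\[
n\log|1-\zeta^j|+\log|1+(-1)^n\zeta^{kj}|
\]
is independent of $j\in(\Z/q\Z)^*$. As $q\ge5$, there is an even primitive character $\chi$ modulo $q$. The sum $\Sigma=\sum_j\chi(j)\log|1-\zeta^j|$ is a nonzero multiple of $L(1,\bar\chi)$, so $\Sigma\ne0$ [Wa, Corollary 4.4 and Theorem 4.9]. We obtain
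\[
n\Sigma=-\sum_j\chi(j)\log|1+(-1)^n\zeta^{kj}|.\tag{5.3}
\]

If $p\mid k$, the logarithm in (5.3) depends only on $j$ modulo $h$. The right side then vanishes because $\chi$ is primitive, contradicting $n\ge1$. So $p\nmid k$. Using $1+\zeta^{kj}=(1-\zeta^{2kj})/(1-\zeta^{kj})$ when $n$ is even, we see that the right side of (5.3) has absolute value at most $2|\Sigma|$. Hence $n\le2$. But then $0<\ord_p(\alpha)\le3/\varphi(q)<1$, which is impossible for a rational number. The claim is proved.

Now let $j$ run over the integers prime to $p$ with $1\le j<q/2$. Put $\ell_j=\log_p(1-\zeta^j)$. Let $\alpha_j$ be the image of $\alpha$ under $\zeta\mapsto\zeta^j$, and let $\alpha_0\in\Q$ be the mean of the $\alpha_j$. We have $\log_p(1-\zeta^{-j})=\ell_j$ and $2\sum_j\ell_j=\log_pp=0$. By (5.2), $D\tF_q(n,r)$ is therefore a nonzero rational multiple of
\[
\sum_j\alpha_j\ell_j=\sum_{j>1}(\alpha_j-\alpha_0)(\ell_j-\ell_1).\tag{5.4}
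\]
The units $(1-\zeta^j)/(1-\zeta)$ with $j>1$ are multiplicatively independent [Wa, Lemma 8.1 and Theorem 8.2]. So their logarithms $\ell_j-\ell_1$ are linearly independent over $\Q$. Brumer's theorem ([B]; see also [Wa, Theorem 5.29]) states that $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ remain so over $\overline\Q$. The last sum in (5.4) is nonempty because $q\ge5$, and its coefficients $\alpha_j-\alpha_0$ are nonzero by the claim. Hence $D\tF_q(n,r)\ne0$.

Finally, if $m>n$ and $m-n$ is divisible by $2q$ and $\varphi(q)$, then Theorem 1.3 gives
\[
\frac{\tF_q(m,r)-\tF_q(n,r)}{m-n}=\sum_{i\ge1}\frac{(m-n)^{i-1}}{i!}D^i\tF_q(n,r)
\]
with $(hD)^i\tF_q(n,r)\in\Z_p$. The right side tends to $D\tF_q(n,r)$ as $\ord_p(m-n)\to\infty$. This yields the last assertion.
\end{proof}

\end{document}
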